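\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}\newcommand{\bp}{\mathbf p}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bG}{\mathbf G}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bP}{\mathbf P}\newcommand{\bA}{\mathbf A}
\newcommand{\UI}{\mathbf U_{\mathbf I}}\newcommand{\bPhi}{\mathbf\Phi}
\newcommand{\cI}{\mathcal I}\newcommand{\cB}{\mathcal B}\newcommand{\cH}{\mathcal H}
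\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Uniform asymptotics for a two-type Bellman--Harris process\\ with any number of initial particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a critical two-type Bellman--Harris process whose life-length tails are $o(t^{-2})$ for the first type and regularly varying with index $-\beta$, $\beta\in(0,1]$, for the second. For every $\beta<1$ we find the asymptotics of the generating function uniformly over the whole unit square. This describes the population grown from $N$ particles with no restriction on the relation between $N$ and $t$. In particular, we complete the case $\beta=1/2$. We also show that for $\beta\in(1/2,1)$ the first type disappears exactly when $N$ times the heavy tail tends to zero, which proves a conjecture of Vatutin, Iksanov and Topchii in a sharp form. For $\beta=1$ we obtain a uniform formula in terms of Bessel functions under a mild condition on the slowly varying factor. We show that, without some such condition, the asymptotics of the tail does not determine the answer.
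\end{abstract}

\section{Introduction}

Vatutin, Iksanov and Topchii \cite{VIT} studied a critical Bellman--Harris process $\mathbf Z(t)=(Z_1(t),Z_2(t))$ with short-living and long-living particles, started from $N$ long-living ones. They found the limit law of $\mathbf Z(t)$ in several regions of the $(N,t)$-plane and left other regions open. Our aim is an asymptotic formula that is valid in all regions at once.

In this model a particle of type $i\in\{1,2\}$ lives for a random time with distribution function $G_i$. It is then replaced by offspring with generating function $f_i(s_1,s_2)$. All life-lengths and offspring vectors are independent. The mean matrix $\bM=(m_{ij})$ is primitive and has Perron root $1$. Its positive right eigenvector $\bu$ (a column) and left eigenvector $\bv$ (a row) are normalized by $\bv\bu=\bv\mathbf 1=1$. We put
\[
N_i(\by):=\frac12\sum_{j,l}\frac{\partial^2f_i}{\partial s_j\partial s_l}(\mathbf 1)\,y_jy_l,\qquad B:=\bv\bN(\bu),
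\]
and assume that $0<B<\infty$. As usual, $G_1$ and $G_2$ are non-lattice and vanish at $0$. Write $\bar G_i:=1-G_i$, $\mu_i(t):=\int_0^t\bar G_i(s)\,ds$ and $\mu_i:=\mu_i(\infty)$. Throughout we work under the basic assumption of \cite{VIT}.

\medskip
\noindent\textbf{Hypothesis A.} \textit{We have $\bar G_1(t)=o(t^{-2})$ and $\bar G_2(t)=\ell(t)t^{-\beta}$, where $\beta\in(0,1]$ and $\ell$ varies slowly. If $\beta\le1/2$, then also}
\begin{equation}\label{local}
G_2(t+\Delta)-G_2(t)\le C\Delta\,\ell(t)t^{-\beta-1},\qquad t\ge T_0,\ \Delta>0.
\end{equation}

Following \cite{VIT}, we speak of the \emph{early}, \emph{intermediate} and \emph{final} evolutionary stages when $N\mu_2(t)/t$ tends to infinity, to a positive constant and to zero, respectively. Three gaps remain in \cite{VIT}.

\begin{enumerate}
\item The first type is shown to be absent only when $\mu_2(t)\gg N$, that is, roughly, after time $N^{1/(1-\beta)}$. For $\beta>2/3$ the whole population has died out by then. In the discussion of their Table~3 the authors conjecture that the first type is nevertheless absent at the final stages.
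\item The case $\beta=1/2$ is covered only under extra integral conditions, and its regime $N\asymp\mu_2(t)\asymp t/\mu_2(t)$ is postponed.
\item At the final stages, the limit theorem for a large $Z_2(t)$ needs $\beta<1$, a regularly varying normalization and $N\bar G_2(t)\mu_2(t)\to\infty$.
\end{enumerate}

Theorem~\ref{main} closes all three gaps when $\beta<1$. For $\beta\in(1/2,1)$ it shows that the first type disappears at times of order $N^{1/\beta}$, up to a slowly varying factor. For $\beta=1$ it describes $Z_2$ with no further assumption, and the pair $(Z_1,Z_2)$ under condition \eqref{C} below. Theorem~\ref{example} shows that this condition cannot be omitted.

We draw on several earlier works. The renewal theory is due to Vatutin and Topchii \cite{VT13}, and we use it as quoted in \cite{VIT}. Their paper also proves that $\PP(Z_1(t)>0)$ is of smaller order than the survival probability, and gives a Yaglom-type theorem for $Z_1(t)$. Moments of such processes were studied later in \cite{T16,VT17}. Our Lemma~\ref{bounded} is essentially Theorems 5 and 6 of \cite{VIT}; we include a short proof to fix the constants.

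For catalytic branching random walks on $\mathbb Z^d$, which lead to particular life-length distributions, the probability that the catalyst is occupied is known in every dimension; see \cite{Bul,HVT} and the references there. Lemmas~\ref{Lfinite} and~\ref{Linfinite} are uniform statements of the kind found in that work and in \cite{VT13}, and we claim no novelty for the limits in them. Hu, Vatutin and Topchii \cite{HVT} treated $d=4$, which corresponds to $\beta=1$ with constant $\ell$ and a regularly varying density. The use of monotonicity of the nonlinear equation, and the observation that the remote past changes the constant when $\beta=1$, go back to that paper.

Finally, the limit equation \eqref{W} is a fractional Riccati equation, as for the rough square-root process. Friesen, Gerhold and Wiedermann \cite{FGW} found its maximal solution, and hence the constant $c_\beta$ below; see also \cite{BJ}. That result concerns the limit equation only. It does not exclude that $Z_1(t)$ is positive but much smaller than its natural scale. Excluding this, with no smoothness of $G_2$, is the main difficulty for $\beta\in(1/2,1)$.

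Section~\ref{S2} contains the statements and Section~\ref{S3} the tools. Section~\ref{S4} treats two regimes common to all $\beta$. Sections~\ref{S5} and~\ref{S6} deal with $\beta\le1/2$ and $\beta>1/2$. Section~\ref{S7} proves the corollaries and Theorem~\ref{example}.

\section{Main results}\label{S2}

Inequalities and asymptotic equivalences between vectors are understood componentwise. We write $\otimes$ for the componentwise product, $\|\cdot\|$ for the $L_1$ norm and $\be_1,\be_2$ for the unit vectors. The symbols $\PP_i,\EE_i$ refer to one initial particle of type $i$, and $\PP^N,\EE^N$ to $\mathbf Z(0)=(0,N)$. Positive constants $c,C$ may change from line to line.

\subsection{The uniform formula}

For $\bx\in[0,1]^2$ let $\bQ(t;\bx)$ be the column with components
\[
Q_i(t;\bx):=1-\EE_i\big[(1-x_1)^{Z_1(t)}(1-x_2)^{Z_2(t)}\big].
\]
Put $\bar G:=u_1v_1\bar G_1+u_2v_2\bar G_2$, $\mu(t):=\int_0^t\bar G(s)\,ds$ and
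\[
R(t):=\frac{t\vee1}{\Gamma(2-\beta)\mu(t\vee1)},\qquad k(t):=\frac{R(t)}{\Gamma(\beta)(t\vee1)},\qquad L(t):=\int_0^tk^2(s)\,ds .
\]
The function $R$ is non-decreasing and $k$ is non-increasing. They vary regularly with indices $\beta$ and $\beta-1$. Moreover, $R(t)\bar G(t)\to1/\Gamma(1-\beta)$, where the limit is $0$ for $\beta=1$. We have $L(\infty)<\infty$ if $\beta<1/2$ and $L(\infty)=\infty$ if $\beta>1/2$. Both cases occur for $\beta=1/2$.

Let $a_1:=Bv_1\mu_1$ and $a_2:=Bv_2\lim_{t\to\infty}\mu_2(t)/\mu(t)$, so that $a_2=B/u_2$ when $\mu_2=\infty$. The following quantities are functions of $(t;\bx)$:
\[
\lambda_1:=a_1x_1k(t)R(t),\quad \lambda_2:=a_2x_2R(t),\quad\Lambda:=\lambda_1+\lambda_2,\quad\kappa:=Bv_2x_2\bar G_2(t)R^2(t).
\]
Let $\cI F(y):=\Gamma(\beta)^{-1}\int_0^y(y-s)^{\beta-1}F(s)\,ds$. For $\lambda_1,\lambda_2\ge0$, with $\lambda_1=0$ if $\beta\le1/2$, we shall see that
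\begin{equation}\label{W}
w(y)=\lambda_1y^{\beta-1}+\lambda_2-\cI w^2(y),\qquad y>0,
\end{equation}
has exactly one non-negative continuous solution. Put $W(\lambda_1,\lambda_2):=w(1)$.

The case $\beta=1$ needs more notation. Our extra condition is
\begin{equation}\label{C}
\frac{\ell(t)}{\mu_2(t)}\,\sup_{1\le z\le t}\frac1{\mu_2(z)}\int_1^z\frac{\mu_2(s)}{s}\,ds=O(1).\tag{C}
\end{equation}
It holds if $\ell(t)\log t=O(\mu_2(t))$. Since $\int_1^z\ell(s)s^{-1}ds\le\mu_2(z)$, it also holds if the function $\ell/\mu_2$, which always tends to zero, is within constant factors of a non-increasing function.

For $\beta>1/2$ and $\bx\ne\mathbf 0$ let $t_0=t_0(\bx):=\inf\{t\ge1:\Lambda(t;\bx)\ge1\}$. For $\beta=1$ put $\chi:=kR\bar G$. Define $\alpha=\alpha(t;\bx)\geq 0$ and $\omega=\omega(t;\bx)$ by $\alpha=0$ for $t\le t_0$ and
\begin{equation}\label{alpha}
\omega:=\frac{1+\sqrt{1+4\alpha}}2,\qquad \alpha(t;\bx)=\chi(t)\int_{t_0}^t\frac{\omega(s;\bx)}{R(s)}\,ds\quad(t>t_0).
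\end{equation}
This Volterra equation has a Lipschitz nonlinearity, so it has a unique locally bounded solution. With $I_\nu$ the modified Bessel function, set
\[
\cB(\alpha,\kappa):=\frac{1+\nu}2+\sqrt\kappa\,\frac{I_{\nu+1}(2\sqrt\kappa)}{I_\nu(2\sqrt\kappa)},\qquad\nu:=\sqrt{1+4\alpha},
\]
where the last term is $0$ for $\kappa=0$. Finally, let $N_*:=u_2N/B$.

\begin{theorem}\label{main}
Let Hypothesis A hold. If $\beta=1$, assume also \eqref{C}. Then, as $t\to\infty$,
\begin{equation}\label{unif}
\bQ(t;\bx)\sim B^{-1}q(t;\bx)\,\bu\quad\text{uniformly in }\bx\in[0,1]^2\setminus\{\mathbf 0\},
\end{equation}
where $q$ is given as follows.
\begin{itemize}
\item[(i)] If $L(\infty)<\infty$, then $q=h(x_1)k(t)+W(0,\lambda_2)/R(t)$. Here
\[
h(x):=a_1x-B\int_0^\infty\bv\bPhi(\bQ(s;x\be_1))\,ds,\qquad \bPhi(\by):=\bM\by-\mathbf 1+\mathbf f(\mathbf 1-\by),
\]
and $h(x)>0$ for $x>0$.
\item[(ii)] If $\beta=1/2$ and $L(\infty)=\infty$, then $\displaystyle q=\frac{a_1x_1k(t)}{1+a_1x_1L(t)}+\frac{W(0,\lambda_2)}{R(t)}$.
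\item[(iii)] If $\beta\in(1/2,1)$, then $q=W(\lambda_1,\lambda_2)/R(t)$.
\item[(iv)] If $\beta=1$, then $\displaystyle q=\frac{\Lambda}{1+\Lambda}\,\frac{\cB(\alpha,\kappa)}{R(t)}$.
\end{itemize}
Consequently,
\begin{equation}\label{Nunif}
\lim_{t\to\infty}\ \sup_{N\ge1}\ \sup_{\bx\ne\mathbf0}\Big|\EE^N\big[(1-x_1)^{Z_1(t)}(1-x_2)^{Z_2(t)}\big]-e^{-N_*q(t;\bx)}\Big|=0.
\end{equation}
For $\beta=1$ and $x_1=0$ both assertions hold without \eqref{C}, with $\alpha$ replaced by $0$.
\end{theorem}

The next result shows that for $\beta=1$ Hypothesis A alone admits no formula which depends on $G_2$ only through its mean and the asymptotics of its tail.

\begin{theorem}\label{example}
There are two processes satisfying Hypothesis A with $\beta=1$ which have the same $\mathbf f$, the same $G_1$, the same finite $\mu_2$ and asymptotically equivalent tails $\bar G_2$, and whose laws $\PP,\widetilde\PP$ satisfy
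\[
\frac{\widetilde\PP_2(Z_1(t_j)>0)}{\PP_2(Z_1(t_j)>0)}\to\infty,\qquad t_j\,\widetilde\PP_2(Z_1(t_j)>0)\to\infty
\]
for some sequence $t_j\to\infty$.
\end{theorem}

In particular, the second process has first type particles at some final stages with probability tending to one. We do not claim that \eqref{C} is the weakest condition under which (iv) holds.

For $\beta\in(1/2,1)$ put
\[
c_\beta:=\frac{(2\beta-1)\Gamma(1-\beta)}{\Gamma(2-2\beta)}.
\]

\begin{corollary}\label{presence}
In cases (i)--(iv) of Theorem~\ref{main} let $q_*(t)$ equal $h(1)k(t)$, $k(t)/L(t)$, $c_\beta/R(t)$ and $\omega(t;\be_1)/R(t)$, respectively. Then $\PP_i(Z_1(t)>0)\sim u_iq_*(t)/B$, and
\[
\PP^N(Z_1(t)=0)=e^{-N_*q_*(t)}+o(1)
\]
uniformly in $N$. In particular, for $\beta\in(1/2,1)$,
\[
\PP_i(Z_1(t)>0)\sim\frac{u_iu_2v_2}B\,\frac{(2\beta-1)\Gamma^2(1-\beta)}{\Gamma(2-2\beta)}\,\bar G_2(t).
\]
\end{corollary}

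\noindent\textbf{Remark.} Let $\beta=1$ and $\ell(t)\sim c(\log t)^{a-1}$ with $a>0$. For $\bx=\be_1$, equation \eqref{alpha} gives
\[
\omega^2(t)-\omega(t)\sim a(\log t)^{-a-1}\int_{t_0}^t\omega(s)(\log s)^a\,\frac{ds}s.
\]
The function $\omega$ is bounded (Section~\ref{S6}). Taking upper and lower limits therefore yields $\omega\to(2a+1)/(a+1)$. For $a=1$ the limit is $3/2$, in agreement with \cite{HVT}.

\subsection{Early evolutionary stages}

In the next three corollaries $N,t\to\infty$. At the early stages only $\beta=1/2$ was incomplete.

\begin{corollary}\label{early}
Let $\beta=1/2$, $L(\infty)=\infty$, $N/R(t)\to\infty$ and $N_*k(t)/L(t)\to r\in[0,\infty]$. Then $Z_2(t)/N\to1$ in probability. If $r=\infty$, then $Z_1(t)/(a_1N_*k(t))\to1$ in probability. If $r<\infty$, then $\PP^N(Z_1(t)=0)\to e^{-r}$ and
\[
\EE^N\exp\Big\{-\frac{\theta Z_1(t)}{a_1L(t)}\Big\}\to\exp\Big\{-\frac{r\theta}{1+\theta}\Big\},\qquad\theta>0.
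\]
\end{corollary}

The additional condition in Theorem 1 of \cite{VIT} amounts to $r=\infty$, so it is necessary there.

\subsection{Intermediate evolutionary stages}

\begin{corollary}\label{inter}
Let $N_*/R(t)\to r\in(0,\infty)$ and $\theta>0$. Then
\[
\EE^N\Big[\exp\Big\{-\frac{\theta Z_2(t)}{a_2R(t)}\Big\};Z_1(t)=0\Big]\to
\begin{cases}e^{-rW(0,\theta)},&\beta\in(0,1/2],\\ e^{-rW(\infty,\theta)},&\beta\in(1/2,1),\end{cases}
\]
where $W(\infty,\theta):=\lim_{\lambda\to\infty}W(\lambda,\theta)$ is finite. If $\beta=1$, then, with or without \eqref{C},
\[
\EE^N\exp\Big\{-\frac{\theta Z_2(t)}{Bv_2\bar G_2(t)R^2(t)}\Big\}\to\exp\Big\{-r\sqrt\theta\,\frac{I_0(2\sqrt\theta)}{I_1(2\sqrt\theta)}\Big\}.
\]
\end{corollary}

The last limit is the Laplace transform of a measure of mass $e^{-r}$. It describes $Z_2(t)$ on the event that $Z_2(t)$ is of smaller order than $N$.

\subsection{Final evolutionary stages}

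\begin{corollary}\label{final}
Let $N/R(t)\to0$. If $\beta<1$, or if $\beta=1$ and \eqref{C} holds, then $\PP^N(Z_1(t)=0)\to1$. For every $\beta\in(0,1]$, if $N^2\bar G_2(t)\to\infty$, then
\[
\EE^N\exp\Big\{-\frac{\theta Z_2(t)}{N^2\bar G_2(t)}\Big\}\to\exp\big\{-u_2\sqrt{v_2\theta/B}\,\big\},\qquad\theta>0.
\]
\end{corollary}

\subsection{Summary of the results}

The table shows when the first type disappears, and the scale of $Z_1(t)$ at that time.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Case & Threshold & Stage & Scale of $Z_1(t)$\\ \hline
$L(\infty)<\infty$ & $N\asymp1/k(t)$ & early & $1$\\ \hline
$\beta=1/2$, $L(\infty)=\infty$ & $N\asymp L(t)/k(t)$ & early & $L(t)$\\ \hline
$\beta\in(1/2,1)$, or $\beta=1$ with \eqref{C} & $N\asymp R(t)$ & intermediate & $k(t)R(t)$\\ \hline
\end{tabular}
\end{center}

Of these thresholds, only the first is established in \cite{VIT}.

\section{Auxiliary results}\label{S3}

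We freely use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite{BGT}. To prove a uniform equivalence, it suffices to check it along an arbitrary sequence $t_n\to\infty$, $\bx_n\neq\mathbf 0$, and we may pass to subsequences. We usually omit the index $n$.

\subsection{Renewal estimates}

Let $\bU$ be the sum of all convolution powers, starting from the zeroth, of the matrix $(m_{ij}G_i(t))$. Put $\UI:=\bU*\mathrm{diag}(G_1,G_2)$ and $\bP_j:=\bU*(\bar G_j\be_j)$. Thus $\bP_j(t)$ has components $\EE_iZ_j(t)$. Below $\bV$ stands for either $\bU$ or $\UI$, and $\bar\bG$ is the column with components $\bar G_i$.

\begin{lemma}[\cite{VT13}; {\cite[Lemmas 8, 10, 12]{VIT}}]\label{ren}
Under Hypothesis A, for each $\Delta>0$,
\[
\bV(t)\sim\frac{R(t)}{\Gamma(1+\beta)}\,\bu\bv,\qquad\bV(t+\Delta)-\bV(t)\sim\Delta k(t)\,\bu\bv,
\]
and $B\bP_1(t)\sim a_1k(t)\bu$, $B\bP_2(t)\to a_2\bu$.
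\end{lemma}

In \cite{VIT} the limit matrix is written through the $m_{ij}$, and its diagonal entries are interchanged in the arXiv version. The form above follows because the Laplace--Stieltjes transform of $\bU$ at $1/t$ is asymptotic to $R(t)\bu\bv$.

By Lemma~\ref{ren}, the $\bV$-mass of $[t,t+1]$ is $O(k(t))$. Let $z\ge0$ be non-increasing and constant on $[0,1]$. Splitting the convolution at $t/2$ gives
\begin{equation}\label{split}
\|\bV*z(t)\|\le C\Big(k(t)\int_0^tz(s)\,ds+R(t)z(t/2)\Big).
\end{equation}
In particular,
\begin{equation}\label{J}
\|\bV*(1/R)(t)\|\le CJ(t),\qquad J(t):=1+\sup_{z\le t}k(z)\int_0^z\frac{ds}{R(s)}.
\end{equation}
For $\beta<1$ the function $J$ is bounded, and so is $R\bar GJ$. For $\beta=1$ boundedness of $R\bar GJ$ is equivalent to \eqref{C}. We shall also use the identity
\begin{equation}\label{one}
\bU*(\bu\otimes\bar\bG)=\bu,
\end{equation}
which follows from $\bM\bu=\bu$.

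\begin{lemma}\label{conv}
Let $T=T_n\to\infty$, $y_0>0$ and $\gamma\in[0,1)$. Suppose that $R^2(T)\bp_n(Ty)$ converges to a continuous $\bp(y)$ locally uniformly on $(0,y_0]$, and has norm at most $C(y+1/T)^{-\gamma}$ on $[0,y_0]$. Then
\[
R(T)\,\bV*\bp_n(Ty)\to\cI(\bv\bp)(y)\,\bu
\]
locally uniformly on $(0,y_0]$.
\end{lemma}

\begin{proof}
The measures $\bV(T\,dy)/R(T)$ converge vaguely on $[0,\infty)$ to $\bu\bv\,y^{\beta-1}dy/\Gamma(\beta)$. This gives the limit of the part of the convolution in which the argument of $\bp_n$ exceeds $\delta T$. For $y$ bounded away from zero, the bound on unit increments of $\bV$ shows that the rest is at most $C\delta^{1-\gamma}Tk(T)/R(T)=O(\delta^{1-\gamma})$ for large $n$. Let $\delta\downarrow0$.
\end{proof}

\subsection{Comparison and rescaling}

For all $\by\ge\mathbf 0$ put $\bg(\by):=\mathbf 1-\mathbf f(\mathbf 1-\by\wedge\mathbf 1)$ and $\bPhi(\by):=\bM\by-\bg(\by)$. Both maps are non-negative and non-decreasing, and $\bg$ is subadditive. By concavity along rays, $\bg(K\by)\le K\bg(\by)$ and $\bPhi(K\by)\ge K\bPhi(\by)$ for $K\ge1$. Since the second moments are finite, $\bPhi(\by)=\bN(\by)+o(\|\by\|^2)$ as $\by\to\mathbf 0$, and
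\begin{equation}\label{lip}
\|\bPhi(\by+\by')-\bPhi(\by)\|\le C(\|\by\|+\|\by'\|)\|\by'\|,\qquad \by,\by'\ge\mathbf 0 .
\end{equation}
Let $\bG*\bX(t)$ have components $\int_{[0,t]}X_i(t-s)\,dG_i(s)$. In the next lemma all functions are non-negative, measurable and locally bounded on $[0,\infty)$. We call $\bh$ the \emph{source}.

\begin{lemma}\label{comp}
The equation $\bX=\bh+\bG*\bg(\bX)$ has a unique solution $S[\bh]$. If at every $t$ either $\bX(t)\ge S[\bh](t)$ or $\bX(t)\ge\bh(t)+\bG*\bg(\bX)(t)$, then $\bX\ge S[\bh]$. The map $S$ is monotone and subadditive, and $S[K\bh]\le KS[\bh]$ for $K\ge1$. Moreover, $\bX=S[\bh]$ satisfies
\begin{gather}
\bX=\bU*\bh-\UI*\bPhi(\bX),\label{renQ}\\
\int_0^t\bv\bPhi(\bX(s))\,ds+\sum_iv_i\int_0^tg_i(\bX(s))\bar G_i(t-s)\,ds=\int_0^t\bv\bh(s)\,ds.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
Iteration from zero gives an increasing sequence bounded by $\bU*\bh$, and its limit is a solution. Under the stated alternative, $\mathbf D:=(S[\bh]-\bX)^+$ satisfies $\mathbf D\le\bG*(\bM\mathbf D)$. Iterating and using $\|\bU(t)\|<\infty$, we get $\mathbf D=\mathbf 0$. Uniqueness follows, and the properties of $S$ follow from those of $\bg$. Formula \eqref{renQ} is the solution of a linear renewal equation. To obtain \eqref{mass}, multiply the equation by $\bv$, use $\bv\bX=\bv\bg(\bX)+\bv\bPhi(\bX)$ and integrate.
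\end{proof}

The usual integral equation of the process says that $\bQ(\cdot\,;\bx)=S[\bx\otimes\bar\bG]$. We take this as the definition of $\bQ$ for all $\bx\ge\mathbf 0$. By \eqref{renQ} and Lemma~\ref{ren},
\begin{equation}\label{lin}
\bQ(t;\bx)\le x_1\bP_1(t)+x_2\bP_2(t)\le C\Lambda(t;\bx)\bu/R(t).
\end{equation}
The equation can be restarted at any time $T$:
\begin{equation}\label{restart}
\bQ(T+\cdot\,;\bx)=S\big[\bx\otimes\bar\bG(T+\cdot)+\cH_T\bg(\bQ)\big],\qquad(\cH_T\bY)_i(z):=\int_{(z,T+z]}Y_i(T+z-s)\,dG_i(s).
\end{equation}

\begin{lemma}\label{volt}
Let $T=T_n\to\infty$ and $0\le\gamma<\min(\beta,1/2)$. Suppose that $BR(T)\,\bU*\bh_n(Ty)$ converges to $F(y)\bu$ locally uniformly on $(0,y_0]$, with $F$ continuous, and has norm at most $C(y+1/T)^{-\gamma}$ on $[0,y_0]$. Then $w=F-\cI w^2$ has a unique non-negative continuous solution, and
\[
BR(T)\,S[\bh_n](Ty)\to w(y)\bu
\]
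locally uniformly on $(0,y_0]$.
\end{lemma}

\begin{proof}
By \eqref{renQ}, $S[\bh_n]$ is a fixed point of the order-reversing map $\bX\mapsto(\bU*\bh_n-\UI*\bPhi(\bX))^+$. It therefore lies between any two consecutive iterates of this map started from $\mathbf 0$. By Lemma~\ref{conv} and induction, the rescaled $j$th iterate converges locally uniformly to $w_j\bu$, where $w_0=0$ and $w_{j+1}=(F-\cI w_j^2)^+$.

We have $|w_{j+1}-w_j|\le\cI(2F|w_j-w_{j-1}|)$. The beta integral then gives $|w_{j+1}-w_j|\le C_jy^{j(\beta-\gamma)-\gamma}$ with $C_{j+1}/C_j=O(j^{-\beta})$. Hence $w_j$ converges locally uniformly to some $w$, and the rescaled $S[\bh_n]$ converges to $w\bu$. Passing to the limit in \eqref{renQ} by Lemma~\ref{conv} gives $w=F-\cI w^2$. Any non-negative solution lies between consecutive $w_j$, which proves uniqueness.
\end{proof}

\section{Proofs for the regimes common to all $\beta$}\label{S4}

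\begin{lemma}\label{bounded}
Let $t\to\infty$ with $\Lambda$ bounded, and let $x_1=0$ if $\beta\le1/2$. Then
\[
BR(t)\bQ(t;\bx)\sim W(\lambda_1,\lambda_2)\bu.
\]
The function $W$ is continuous, non-decreasing and positive outside the origin, and $W\sim\Lambda$ as $\Lambda\to0$. For $\beta=1$ we have $W=\Lambda/(1+\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $(\lambda_1,\lambda_2)$ converges. Apply Lemma~\ref{volt} with $T=t$ and $\bh=\bx\otimes\bar\bG$, taking $\gamma\in(1-\beta,1/2)$ if $\beta>1/2$ and $\gamma=0$ otherwise. By Lemma~\ref{ren}, the limit equation is \eqref{W}.

Every admissible pair $(\lambda_1,\lambda_2)$ is attained for all large $t$. Hence $W$ is well defined and inherits monotonicity from $\bQ$. It is continuous because $w_j(1)$ converges locally uniformly in $(\lambda_1,\lambda_2)$. Equation \eqref{W} gives $W=\Lambda+O(\Lambda^2)$, so $W>0$ outside the origin. This proves the equivalence unless $\Lambda\to0$. In that case \eqref{renQ}, \eqref{lin} and Lemma~\ref{conv} give $BR\bQ=\Lambda(1+o(1))\bu+O(\Lambda^2)$. For $\beta=1$, equation \eqref{W} reads $w'=-w^2$, $w(0)=\Lambda$.
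\end{proof}

Given any sequence of admissible pairs $(\lambda_1,\lambda_2)$, we can realize them at times $t_n$ so large that $BR\bQ\sim W\bu$. Thus asymptotic relations proved for $\bQ$ along all sequences pass to $W$. We call this the \emph{diagonal argument}.

\begin{lemma}\label{root}
For all $t\ge0$ and $x_2\in[0,1]$ we have $R(t)\|\bQ(t;x_2\be_2)\|\le C(1+\sqrt\kappa)$. If $t\to\infty$ and $\kappa\to\infty$, then $BR(t)\bQ(t;x_2\be_2)\sim\sqrt\kappa\,\bu$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Put $\varepsilon:=x_2/u_2$ and $\bX:=\bQ(\cdot\,;\varepsilon\bu)\ge\bQ(\cdot\,;x_2\be_2)$. By \eqref{one}, $\bX\le\varepsilon\bu$, and so $\bg(\bX)\le\varepsilon\bu$. The source in \eqref{restart} is therefore at most the original source, and $\bX$ is non-increasing. (This monotonicity is known; see \cite[Lemma 18]{VIT}.)

The limit $\bX(\infty)$ is a fixed point of $\bg$. Multiplying by $\bv$ shows that $\bPhi$ vanishes there, so $\bX(\infty)$ is a multiple of $\bu$. Since $B>0$, it is zero. By monotonicity in $\varepsilon$, $\bX(t)\to\mathbf 0$ uniformly in $x_2$.

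Let $\bY:=\bg(\bX)$ on $[0,\infty)$ and $\bY:=\varepsilon\bu$ on $(-\infty,0)$. Then $\bY$ is non-increasing and $X_i(t)=\EE Y_i(t-\tau_i)$, where $\tau_i$ has law $G_i$. Hence $\bX\ge\bY=\bM\bX-\bPhi(\bX)$. As $\bv(\bX-\bM\bX)=0$, this forces $\bX-\bM\bX=O(\|\bX\|^2)$. It follows that $\bX=(\bv\bX)\bu+O(\|\bX\|^2)$.

Fix $\eta\in(0,1/4]$. Average the identity
\[
\bv\bPhi(\bX(s))=\sum_iv_i\,\EE[Y_i(s-\tau_i)-Y_i(s)]
\]
over $s\in[(1-\eta)t,t]$. If $\tau_i\le(1-2\eta)t$, the integral of the difference over this interval is at most $\tau_iY_i(\eta t)$. Otherwise we bound the difference by $\varepsilon u_i$. Since $\EE[\tau_i;\tau_i\le t]\le\mu_i(t)$, we get
\[
\bv\bPhi(\bX(t))\le\varepsilon\bar G((1-2\eta)t)+C_\eta\,\bv\bX(\eta t)/R(t).
\]
For $\rho:=BR\,\bv\bX$ this yields, uniformly in $x_2$,
\begin{equation}\label{rho}
\rho^2(t)\le\big((1-2\eta)^{-\beta}+o(1)\big)\kappa(t)+C_\eta\,\rho(\eta t).
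\end{equation}
Take $\eta=1/4$ and $\sigma:=\rho/(1+\sqrt\kappa)$. Then $\sigma^2(t)\le C+C\sigma(t/4)$ for large $t$, so $\sigma$ is bounded uniformly in $x_2$. This proves the first assertion. Inserting it into \eqref{rho} and letting $\eta\downarrow0$ gives $\rho^2\le(1+o(1))\kappa$ when $\kappa\to\infty$.

\emph{Lower bound.} Fix $t$ and put $b:=x_2\bar G_2(t)$. Now let $\bX:=S[b\be_2]$, with a constant source. The iterates defining $\bX$ are non-decreasing in time, and hence so is $\bX$. Also $\bX\le\bQ(\cdot\,;x_2\be_2)$ on $[0,t]$. Monotonicity gives $\bX\le b\be_2+\bM\bX$, whence $\bX=(\bv\bX)\bu+O(b)$ as above. By \eqref{mass} and the upper bound,
\[
\bv\bPhi(\bX(t))\ge v_2b-\frac{C\|\bX(t)\|}{R(t)}\ge\frac{\kappa-C\sqrt\kappa}{BR^2(t)}.
\]
Since $b=o(\sqrt\kappa/R(t))$, we conclude that $BR(t)\bX(t)\ge(1-o(1))\sqrt\kappa\,\bu$.
\end{proof}

For $\beta<1$ we have $\kappa\sim\lambda_2/\Gamma(1-\beta)$. The diagonal argument gives $W(0,\lambda)\sim\sqrt{\lambda/\Gamma(1-\beta)}$ as $\lambda\to\infty$. The last two lemmas therefore imply
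\begin{equation}\label{second}
BR(t)\bQ(t;x_2\be_2)\sim W(0,\lambda_2)\bu\quad\text{uniformly in }x_2\in(0,1],\qquad\beta<1.
\end{equation}

\section{Proofs for $\beta\le1/2$}\label{S5}

\subsection{The first type particles}

\begin{lemma}\label{Lfinite}
If $L(\infty)<\infty$, then $h>0$ on $(0,1]$ and $B\bQ(t;x\be_1)\sim h(x)k(t)\bu$ uniformly in $x\in(0,1]$.
\end{lemma}

\begin{proof}
The function $\bPhi(\bQ(\cdot\,;x\be_1))$ is right-continuous with left limits, and its norm is at most $Cx^2k^2$. Since $k^2$ is monotone and integrable, $R(t)k^2(t)=o(k(t))$. In \eqref{renQ}, apply Lemma~\ref{ren} to the restriction of this function to $[0,T]$. Apply \eqref{split} with $z=k^2(\cdot\vee T)$ to the rest. Letting $T\to\infty$ gives $B\bQ(t;x\be_1)/k(t)\to h(x)\bu$.

Hence $h$ is non-decreasing. As $h(x)=a_1x+O(x^2)$, it is positive on $(0,1]$. By dominated convergence, $h(x)/x$ extends to a positive continuous function on $[0,1]$. The function $\bQ(t;x\be_1)/x$, extended by $\bP_1(t)$ at $x=0$, is non-increasing in $x$. Pointwise convergence of monotone functions to a continuous limit on $[0,1]$ is uniform.
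\end{proof}

\begin{lemma}\label{Linfinite}
Let $\beta=1/2$ and $L(\infty)=\infty$. Put $z:=a_1x$ and $m(t):=z/(1+zL(t))$. Then $B\bQ(t;x\be_1)\sim m(t)k(t)\bu$ uniformly in $x\in(0,1]$.
\end{lemma}

\begin{proof}
Here $L$ varies slowly and $tk^2(t)=o(L(t))$. We have $m'=-m^2k^2$ and
\begin{equation}\label{m}
1\le\frac{m(s)}{m(t)}\le\frac{1+a_1L(t)}{1+a_1L(s)}\quad(s\le t),\qquad z-m\le m^2L(1+a_1L).
\end{equation}
Put $\bp:=B\bP_1/a_1$. Then $\bp\sim k\bu$, $B\bQ\le z\bp$ and $\bp-\bG*(\bM\bp)=(B/a_1)\bar G_1\be_1$.

\emph{Upper bound.} Fix $K>1$ and $\gamma\in(1,\min(K,2))$. Choose $\boldsymbol\zeta\ge\mathbf 0$ with
\[
(\mathbf I-\bM)\boldsymbol\zeta=(K-\gamma)\bu+\gamma\be_2/v_2-K\bN(\bu)/B.
\]
This is possible because $\bv$ annihilates the right-hand side, and any multiple of $\bu$ may be added to $\boldsymbol\zeta$. For $K'\ge0$ set
\[
\xi:=Km+K'm^\gamma,\qquad D:=\xi mk^2,\qquad B\bX:=\xi\bp+D\boldsymbol\zeta .
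\]
We show that $\bX\ge\bQ$ for a suitable $K'$. All estimates below are uniform in $x$ and $K'$. Note that $0\le-\xi'\le\gamma D$. By \eqref{m}, $D$ varies regularly with index $-1$, with uniform convergence and uniform Potter bounds. Hypothesis A gives, for large $t$,
\begin{equation}\label{loc2}
G_i(t+1)-G_i(t)\le C\bar G_2(t)/t,\qquad i=1,2.
\end{equation}

We first claim that
\begin{equation}\label{pi}
\int_{[0,t]}\Big(\int_{t-s}^tD\Big)(\bM\bp(t-s))_i\,dG_i(s)=D(t)\big(\delta_{i2}/v_2+o(1)\big).
\end{equation}
The range $s\le\delta t$ contributes at most $CD(t)k(t)\mu_i(\delta t)\le C\sqrt\delta\,D(t)$ for large $t$. For $s\ge(1-\delta)t$ the integrand is at most $CtD(t)k(t)((1+t-s)/t)^{-2/3}$, so by \eqref{loc2} this range contributes $O(\delta^{1/3})D(t)$. In the middle range we use regular variation and $\bar G_1=o(\bar G_2)$. On letting $\delta\downarrow0$, we obtain $o(D(t))$ for $i=1$. For $i=2$ we obtain
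\[
(1+o(1))\,u_2tD(t)k(t)\bar G_2(t)\int_0^1\log\frac1{1-y}\,\frac{dy}{2y^{3/2}\sqrt{1-y}}.
\]
Integration by parts shows that the integral equals $\pi$. Since $\pi u_2v_2tk(t)\bar G_2(t)\to1$, this proves \eqref{pi}. By \eqref{m} we also have $(z-\xi)^+\bar G_1=o(D)$. Hence
\[
\xi\bp-\bG*(\xi\bM\bp)-Bx\bar G_1\be_1\ge D\big(-\gamma\be_2/v_2+o(1)\big).
\]

Next, $\int_{[0,t]}D(t-s)\,dG_i(s)\sim D(t)$. Indeed, by \eqref{loc2} the range $s>t/2$ gives only $O(t^{1/4}\bar G_2(t)D(t))$. Therefore
\[
D\boldsymbol\zeta-\bG*(D\bM\boldsymbol\zeta)=D\big((\mathbf I-\bM)\boldsymbol\zeta+o(1)\big).
\]
Finally, $B\bX(t-s)\ge(1-o(1))\xi(t)k(t)\bu$ for $s\le t/2$. As $\xi\ge Km$,
\[
B\,\bG*\bPhi(\bX)\ge(1-o(1))\frac{B\xi}{Km}\,\bPhi\Big((1-o(1))\frac{Kmk}B\bu\Big)=D\big(K\bN(\bu)/B+o(1)\big).
\]
Adding the last three relations gives
\[
B\big(\bX-\bG*\bg(\bX)-x\bar G_1\be_1\big)\ge D\big((K-\gamma)\bu+o(1)\big)\ge\mathbf 0
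\]
for $t\ge T$, where $T$ depends neither on $x$ nor on $K'$. By \eqref{m} we can now choose $K'$ so that $\xi\ge z$ on $[0,T]$ for all $x$. Then $\bX\ge\bQ$ on $[0,T]$, and Lemma~\ref{comp} extends this to all $t$. Since $m\le1/L\to0$ and $K>1$ was arbitrary, $B\bQ\le(1+o(1))mk\bu$.

\emph{Lower bound.} Suppose first that $zL(t)\le A$. We use $B\bQ=z\bp-B\UI*\bPhi(\bQ)$. Given $\varepsilon>0$, take $T$ large and $\delta$ small. By the upper bound and Lemma~\ref{ren}, the values of $\bQ$ on $[T,\delta t]$ contribute to $B\UI*\bPhi(\bQ)(t)$ at most
\[
(1+\varepsilon)k(t)\int_0^tm^2k^2\,ds\ \bu=(1+\varepsilon)k(t)(z-m(t))\bu
\]
for large $t$. The other values contribute $O\big(z^2k(t)(1+tk^2(t))\big)=o(zk(t))$. As $z\le(1+A)m(t)$, we get $B\bQ\ge(1-o(1))mk\bu$.

If $zL(t)>A$, monotonicity in $x$ and $m\le1/L$ give the same bound with an extra factor $A/(1+A)$. Let $A\to\infty$.
\end{proof}

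\subsection{Proof of Theorem \ref{main}, cases (i) and (ii)}

Put $\bQ':=\bQ(\cdot\,;x_1\be_1)$ and $\bQ'':=\bQ(\cdot\,;x_2\be_2)$. Then $\bQ''\le\bQ\le\bQ'+\bQ''$. In view of \eqref{second} and the last two lemmas, it remains to show that $\bQ\sim\bQ'+\bQ''$.

In both cases $\|\bQ'\|\le Ck/(1+L)=o(1/R)$ uniformly in $x_1$. If $\lambda_2$ is bounded away from zero, then $\bQ'=o(\bQ'')$ and we are done. If $\lambda_2\to0$, then \eqref{renQ}, \eqref{lip} and \eqref{lin} give
\[
\|\bQ'+\bQ''-\bQ\|\le\big\|\UI*\big(\bPhi(\bQ'+\bQ'')-\bPhi(\bQ')\big)\big\|\le Cx_2\,\big\|\UI*(\|\bQ'\|+x_2)\big\|.
\]
The last norm tends to zero by \eqref{J}, Lemma~\ref{ren} and $x_2R(t)\to0$. Since $B\bQ''\sim a_2x_2\bu$, relation \eqref{unif} follows.

\section{Proofs for $\beta>1/2$}\label{S6}

Now $G_2$ has no local regularity, so we cannot verify a pointwise inequality as in Lemma~\ref{Linfinite}. Instead we restart the equation at a large time $T$, with a multiple of the expected profile in place of the true past. We then show that the solution moves towards that profile in a time of order $T$.

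\subsection{Restarting the equation}

For a function $\phi\ge0$ on $[0,T]$ put
\[
\bX_{T,\bx,\phi}:=S\big[\bx\otimes\bar\bG(T+\cdot)+B^{-1}\cH_T(\phi\bu)\big].
\]
By \eqref{restart}, if $B\bg(\bQ)\le\phi\bu$ on $[0,T]$, then $\bQ(T+\cdot)\le\bX_{T,\bx,\phi}$. The same holds with both inequalities reversed. Let $\Sigma^\pm(\phi)$ be the upper and lower Darboux sums of $\phi$ for the partition of $[0,T]$ by the integers. Put $\psi(y):=(1+y)^{-\beta}$.

\begin{lemma}\label{rest}
Consider a sequence of triples $(T,\bx,\phi)$ with $T\to\infty$, $\bx\in[0,1]^2$, $\kappa(T;\bx)\to\kappa_0<\infty$ and $0\le\phi\le C/R$. Suppose that $R(T)\phi(T\theta)\to a\theta^{-\beta}$ locally uniformly on $(0,1]$. If $\beta<1$, put $b:=ac_\beta$. If $\beta=1$, put $b:=a+\alpha_0$ and assume one of the following:
\begin{itemize}
\item[(a)] condition \eqref{C} holds and $\chi(T)\Sigma^\pm(\phi)\to\alpha_0$;
\item[(b)] $\phi\le Cx_2$ and $\alpha_0=0$.
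\end{itemize}
Then $BR(T)\bX_{T,\bx,\phi}(Ty)\to w(y)\bu$ for every $y>0$, where
\begin{equation}\label{weq}
w=a\psi+\cI(b\psi^2+\kappa_0\psi-w^2).
\end{equation}
If $\kappa_0=0$, then, uniformly for bounded $a$ and $b$,
\begin{equation}\label{small}
w(y)=a\psi(y)-\frac{a^2-b}{\Gamma(1+\beta)}\,y^\beta+O(y^{2\beta}),\qquad y\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bh$ be the source of $\bX_{T,\bx,\phi}$. We show that $BR(T)\bU*\bh(Ty)$ is bounded for bounded $y$ and converges to $(a\psi+\cI(b\psi^2+\kappa_0\psi))\bu$ locally uniformly in $y>0$. Lemma~\ref{volt} then gives \eqref{weq}. Substituting $w=a+O(y^\beta)$ into \eqref{weq} gives \eqref{small}.

Since $\bar G_1=o(R^{-2})$, the contribution of $\bx\otimes\bar\bG(T+\cdot)$ is bounded, and by Lemma~\ref{conv} it converges to $\kappa_0\cI\psi\,\bu$. Fix $\delta\in(0,1/4]$. Let $\phi_1$ and $\phi_2$ be the restrictions of $\phi$ to $[0,\delta T)$ and $[\delta T,T]$, extended by zero. Put
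\[
\bA_j(y):=R(T)\,\bU*\cH_T(\phi_j\bu)(Ty),\qquad j=1,2.
\]

\emph{The recent past.} We have $R(T)\cH_T(\phi_2\bu)\le C_\delta\,\bu\otimes\bar\bG$, so $\bA_2$ is bounded by \eqref{one}. If $\beta<1$, Lemma~\ref{conv} with $\gamma\in(\beta,1)$ gives $\bA_2\to a\,\cI E_\delta\,\bu$, where
\[
E_\delta(y):=\frac\beta{\Gamma(1-\beta)}\int_\delta^1\theta^{-\beta}(1+y-\theta)^{-\beta-1}d\theta.
\]
In the identity
\[
\frac1{\Gamma(1-\beta)}\int_0^{1+y}\theta^{-\beta}(1+y-\theta)^{-\beta}d\theta=\frac{\Gamma(1-\beta)}{\Gamma(2-2\beta)}(1+y)^{1-2\beta},
\]
split the integral at $\theta=1$ and differentiate in $y$. We find that the Riemann--Liouville derivative of $\psi$ of order $\beta$ is $E_0-c_\beta\psi^2$. Hence, as $\delta\downarrow0$, locally uniformly,
\[
\cI E_\delta\to\cI E_0=\psi+c_\beta\cI\psi^2.
\]
If $\beta=1$, then for every small $\eta>0$
\[
\big|R(T)\cH_T(\phi_2\bu)_i(z)-au_i\bar G_i(z)\big|\le(C\eta+o(1))\bar G_i(z)+C_\delta\bar G_i(\eta T).
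\]
Using \eqref{one} and $R\bar G\to0$, we get $\bA_2\to a\bu$.

\emph{The remote past.} Under (b) we have $\|\cH_T(\phi_1\bu)\|\le Cx_2(\delta+o(1))\bar G_2(T)$, and so $\bA_1=O(\delta)+o(1)$. In the other cases $R\bar GJ$ is bounded. With $t:=T(1+y)$, Fubini's theorem gives
\[
\bA_1(y)=R(T)\sum_ju_j\int_{((1-\delta)T,\,t]}dG_j(s)\int_{[0,Ty]}\phi_1(t-s-z)\,d\bU(z)\,\be_j .
\]
By \eqref{J} the inner integral is $O(J(t))$. Thus $\bA_1$ is bounded, and the term $j=1$ tends to zero. Suppose that $\sqrt\delta<y$. By regular variation of $\bar G_2$, the ranges $s<T$ and $s>t-\sqrt\delta\,T$ contribute $O(\sqrt\delta)+o(1)$.

For the remaining $s$ the inner integral equals $\bU*\phi_1(t-s)\be_2$, and it involves only $z\ge\sqrt\delta\,T/2$. If $\beta<1$, its norm is at most
\[
Ck(\sqrt\delta\,T)\int_0^{\delta T}\frac{dz}{R(z)}\le C\delta^{(1-\beta)/2}+o(1).
\]
So in this case $\bA_1$ is negligible as $\delta\downarrow0$. If $\beta=1$, then $k$ varies slowly. By Lemma~\ref{ren} the inner integral lies between $(1+o(1))k(T)\Sigma^\mp(\phi_1)v_2\bu$. Moreover,
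\[
\chi(T)\big|\Sigma^\pm(\phi)-\Sigma^\pm(\phi_1)\big|\le C_\delta R(T)\bar G(T)\to0.
\]
Therefore $\bA_1(y)=\alpha_0(1-\psi(y))\bu+O(\sqrt\delta)+o(1)$.

It remains to let $\delta\downarrow0$. For $\beta=1$ we use $\cI\psi^2=1-\psi$, which gives $a+\alpha_0(1-\psi)=a\psi+b\,\cI\psi^2$.
\end{proof}

\begin{lemma}\label{apriori}
If $\beta\in(1/2,1)$, or if $\beta=1$ and \eqref{C} holds, then $\bQ(t;\be_1)\le C\bu/R(t)$.
\end{lemma}

\begin{proof}
Take $\bx=\be_1$ and $\phi=K_0/R$. Every sequence $T\to\infty$ has a subsequence to which Lemma~\ref{rest} applies with $\kappa_0=0$, $a=K_0$ and $b\le C_0K_0$. Here $C_0$ does not depend on $K_0$ or on the sequence. Choose $K_0=C_0+1$. By \eqref{small} there is $y>0$ such that $w(y)<K_0\psi(y)$ for all these limits. Hence, for all $T$ beyond some $T_1$,
\[
B\bX_{T,\be_1,\phi}(Ty)\le K_0\bu/R(T(1+y)).
\]
Choose $K\ge K_0$ such that $B\bQ\le K\bu/R$ on $[0,T_1(1+y)]$. Suppose that this bound holds on $[0,T]$ for some $T\ge T_1$. Then the source in \eqref{restart} is at most $K/K_0$ times the source of $\bX_{T,\be_1,\phi}$. By Lemma~\ref{comp} the bound holds at $T(1+y)$ as well. Induction over the intervals $[0,T_1(1+y)^j]$ completes the proof.
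\end{proof}

\subsection{Large values of $\Lambda$}

We treat three settings together:
\begin{itemize}
\item[(I)] $\beta\in(1/2,1)$, where we put $\omega\equiv c_\beta$;
\item[(II)] $\beta=1$ with \eqref{C}, where $\alpha$ and $\omega$ are given by \eqref{alpha};
\item[(III)] $\beta=1$ and $x_1=0$, where we put $\alpha\equiv0$ and $\omega\equiv1$.
\end{itemize}
In each setting, subadditivity and Lemmas~\ref{root} and~\ref{apriori} give
\begin{equation}\label{ap}
R(t)\|\bQ(t;\bx)\|\le C(1+\sqrt\kappa).
\end{equation}
The functions $kR$, $R$ and $\bar G_2R^2$ have positive indices, and $1\le\Lambda(t_0;\bx)\le C$. By Potter's bounds, $\Lambda\to\infty$ is therefore equivalent to $t/t_0\to\infty$. Likewise $\kappa(s;\bx)\le C\kappa(t;\bx)$ for $s\le t$ and $t\ge1$.

In setting (II), equation \eqref{alpha} and condition \eqref{C} give $\omega^2(t)-\omega(t)=\alpha(t)\le C\sup_{s\le t}\omega(s)$. So $\omega$ and $\alpha$ are bounded uniformly in $\bx$. Further, $\chi$ varies slowly and $\chi(t)\int_{\theta t}^tds/R(s)\to0$. It follows that
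\begin{equation}\label{slow}
\sup_{\bx}|\alpha(\theta t;\bx)-\alpha(t;\bx)|\to0\quad\text{locally uniformly in }\theta\in(0,1].
\end{equation}

\begin{lemma}\label{infty}
Let $t\to\infty$ and $\Lambda\to\infty$ in one of the settings (I)--(III). If $\kappa\to0$, then $BR(t)\bQ(t;\bx)\sim\omega(t;\bx)\bu$. If $\beta=1$ and $\kappa$ is bounded, then $BR(t)\bQ(t;\bx)\sim\cB(\alpha,\kappa)\bu$.
\end{lemma}

\begin{proof}
\emph{Step 1: test functions.} For $K>0$ and $d\ge1$ put $\phi^\pm:=K\omega/R$ on $[dt_0,T]$. On $[0,dt_0)$ put $\phi^-:=0$ and $\phi^+:=BC\Lambda/R$, with $C$ from \eqref{lin}. Suppose that $T/t_0\to\infty$, $\kappa(T)\to\kappa_0<\infty$ and $\omega(T)\to\omega_0$. We claim that Lemma~\ref{rest} applies to both functions with
\begin{equation}\label{ab}
a=K\omega_0,\qquad b=K\omega_0^2.
\end{equation}
Since $\Lambda\le C_d$ on $[0,dt_0]$, we have $\phi^\pm\le C_d/R$. This is all that is needed in (I). In (III) condition (b) holds, because $1/R(t_0)\le a_2x_2=\Lambda/R$.

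In (II), the part of $\Sigma^\pm$ coming from $[0,dt_0]$ is at most $C_dt_0/R(t_0)\le C_d/k(T)$. The same bound holds for $\int_{t_0}^{dt_0}\omega/R$. Both are negligible, as $\chi/k\to0$. By \eqref{slow}, the relative oscillation of $\omega/R$ on $[j,j+1]$ tends to zero as $j\to\infty$, uniformly in $\bx$. Hence $\chi(T)\Sigma^\pm=K\alpha(T)+o(1)$. So (a) holds with $\alpha_0=K(\omega_0^2-\omega_0)$, which gives \eqref{ab}.

\emph{Step 2: $\kappa\to0$.} Consider the ratios $BR(t)Q_i(t;\bx)/(u_i\omega(t;\bx))$, $i=1,2$, on the set
\[
\mathcal D_d:=\{(t,\bx):t\ge dt_0(\bx),\ \kappa(t;\bx)\le1/d\}.
\]
Let $K^*$ and $K_*$ be the limits, as $d\to\infty$, of their supremum and infimum. By \eqref{ap}, $K^*<\infty$. Decreasing $\bx$ until $\Lambda=1$ and applying Lemma~\ref{bounded} shows that $K_*>0$.

Take a sequence $(t,\bx)$ with $t/t_0\to\infty$ and $\kappa\to0$ along which one of the ratios tends to $K^*$ and $\omega\to\omega_0>0$. Fix $y>0$ and $K>K^*$, and put $T:=t/(1+y)$. If $d$ is large, then eventually $B\bg(\bQ)\le\phi^+\bu$ on $[0,T]$. By Step 1 and \eqref{small},
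\[
K^*\omega_0\psi(y)\le K\omega_0\psi(y)-\frac{(K^2-K)\omega_0^2}{\Gamma(1+\beta)}\,y^\beta+O(y^{2\beta}).
\]
Let $K\downarrow K^*$, divide by $y^\beta$ and let $y\downarrow0$. This gives $K^*\le1$.

For $K_*$ we argue in the same way with $K<K_*$. Since $\bg(\varepsilon\bu)\sim\varepsilon\bu$ as $\varepsilon\downarrow0$, for large $d$ we eventually have $B\bg(\bQ)\ge\phi^-\bu$ on $[0,T]$. The displayed inequality is reversed, and we obtain $K_*^2\ge K_*$. As $K_*>0$, we conclude that $K_*=K^*=1$.

\emph{Step 3: $\beta=1$ and $\kappa$ bounded.} Since $\cB(\alpha,0)=\omega$, we may assume that $\kappa\to\kappa_1>0$, $\alpha\to\alpha_1$ and $\omega\to\omega_0$. Fix $\varepsilon\in(0,1)$. By Step 2 there is $d$ such that $B\bg(\bQ)$ lies between $(1\mp\varepsilon)\omega\bu/R$ on $\mathcal D_d$. Let $T:=\delta t$, with $\delta$ so small that eventually $\kappa\le1/d$ on $[0,T]$.

Then $\bQ(T+\cdot)$ lies between the solutions restarted from $\phi^-$ with $K=1-\varepsilon$ and from $\phi^+$ with $K=1+\varepsilon$. By \eqref{weq} and \eqref{ab}, their limits satisfy
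\begin{equation}\label{ric}
w'+w^2=\frac{K\alpha_1}{(1+y)^2}+\frac{\delta\kappa_1}{1+y},\qquad w(0)=K\omega_0.
\end{equation}
Let $\nu:=\sqrt{1+4\alpha_1}$. The logarithmic derivative of $\sqrt{1+y}\,I_\nu\big(2\sqrt{\delta\kappa_1(1+y)}\big)$ is
\[
w_*(y):=\frac{\cB(\alpha_1,\delta\kappa_1(1+y))}{1+y}.
\]
By Bessel's equation, $w_*$ solves the differential equation in \eqref{ric} with $K=1$. Also $w_*(0)\ge\omega_0$. For $K\ge1$ the function $Kw_*$ is a supersolution of \eqref{ric}, so $w\le Kw_*$. For $K\le1$ the function $K\omega_0w_*/w_*(0)$ is a subsolution, so it is at most $w$.

Evaluate these bounds at $1+y=1/\delta$. All limit points of $BR(t)Q_i(t;\bx)/(u_i\cB(\alpha_1,\kappa_1))$ lie between
\[
(1-\varepsilon)\,\frac{\omega_0}{\cB(\alpha_1,\delta\kappa_1)}\qquad\text{and}\qquad1+\varepsilon.
\]
Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, cases (iii) and (iv)}

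\emph{Case (iii).} Lemma~\ref{infty} gives $BR(t)\bQ(t;\be_1)\to c_\beta\bu$. By the diagonal argument, it also gives $W(\lambda,0)\to c_\beta$ as $\lambda\to\infty$. The probabilistic definition of $\bQ$ shows that, for $x_1'\le x_1$,
\begin{equation}\label{diff}
\mathbf 0\le\bQ(t;(x_1,x_2))-\bQ(t;(x_1',x_2))\le\bQ(t;\be_1)-\bQ(t;x_1'\be_1).
\end{equation}
Passing to the limit, we get for $\lambda\le\lambda_1$
\begin{equation}\label{diffW}
0\le W(\lambda_1,\lambda_2)-W(\lambda,\lambda_2)\le c_\beta-W(\lambda,0).
\end{equation}

If $\Lambda$ is bounded, Lemma~\ref{bounded} applies. If $\lambda_2\to\infty$, take $x_1'=0$ and $\lambda=0$. Then \eqref{unif} follows from \eqref{second}, because $W(0,\lambda_2)\to\infty$. Finally, suppose that $\lambda_2$ is bounded and $\lambda_1\to\infty$. Choose $x_1'$ so that $a_1x_1'kR$ equals a fixed $\lambda$. By \eqref{diff} and \eqref{diffW}, both $BRQ_i/u_i$ and $W(\lambda_1,\lambda_2)$ are within $c_\beta-W(\lambda,0)+o(1)$ of $W(\lambda,\lambda_2)$. Letting $\lambda\to\infty$ proves \eqref{unif}.

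\emph{Case (iv).} The following covers both (II) and (III). If $\Lambda$ is bounded, then $t\le Ct_0$, so $\alpha\to0$. Also $\kappa\le C\lambda_2R\bar G\to0$. Thus $\cB\to1$, and Lemma~\ref{bounded} applies. If $\Lambda\to\infty$ and $\kappa$ is bounded, Lemma~\ref{infty} applies. If $\kappa\to\infty$, then $\Lambda\to\infty$, and $\cB(\alpha,\kappa)\sim\sqrt\kappa$ because $\alpha$ is bounded. In this case \eqref{unif} follows from Lemmas~\ref{root} and~\ref{apriori} together with
\[
\bQ(t;x_2\be_2)\le\bQ(t;\bx)\le\bQ(t;x_2\be_2)+\bQ(t;x_1\be_1).
\]

It remains to prove \eqref{Nunif} in all cases. The expectation there equals $(1-Q_2(t;\bx))^N$. The process dies out almost surely, so $Q_2\to0$ uniformly in $\bx$. By \eqref{unif}, the expectation is $\exp\{-N_*q(1+o(1))\}$, with the $o(1)$ uniform in $N$ and $\bx$. Since $\sup_{z\ge0}|e^{-z(1+\varepsilon)}-e^{-z}|\to0$ as $\varepsilon\to0$, Theorem~\ref{main} is proved.

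\section{Proofs of the remaining statements}\label{S7}

\subsection{Proof of Corollaries \ref{presence}--\ref{final}}

Corollary~\ref{presence} is Theorem~\ref{main} with $\bx=\be_1$, combined with $W(\infty,0)=c_\beta$. Note that $q_*=O(1/R)$ in all four cases, and $q_*=o(1/R)$ for $\beta\le1/2$. This gives the assertions about $\PP^N(Z_1(t)=0)$.

The other limits follow from \eqref{Nunif}. For a Laplace transform of $Z_i(t)/d$ with $d\to\infty$, take $x_i=1-e^{-\theta/d}\sim\theta/d$. To impose $Z_1(t)=0$, take $x_1=1$.

In Corollary~\ref{early} the three normalizations give, in turn, $\lambda_2\to0$, $a_1x_1L\to0$ and $a_1x_1L\to\theta$. In Corollary~\ref{inter} we have $\lambda_2\to\theta$ for $\beta<1$. For $\beta\in(1/2,1)$, relation \eqref{diffW} shows that $W(\lambda_1,\cdot)$ converges uniformly to a finite limit as $\lambda_1\to\infty$. For $\beta=1$ we have $\Lambda\to\infty$ and $\kappa\to\theta$, and we use $I_0(z)-I_2(z)=2I_1(z)/z$. In Corollary~\ref{final} we have $\kappa\sim Bv_2\theta R^2/N^2\to\infty$, so $q\sim\sqrt\kappa/R$.

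\subsection{Proof of Theorem \ref{example}}

Let $f_1=f_2=\frac12+\frac14(s_1^2+s_2^2)$, so that $\bv\bPhi(\by)=(y_1^2+y_2^2)/4$ on $[0,1]^2$. Let $G_1$ be exponential. Let $G_2$ have density $c\,\ell_0(t)t^{-2}$ on $[1,\infty)$, where
\[
\ell_0(t):=\sum_{j\ge1}j^{-3}\exp\{-|\log t-2^j|/j\}.
\]
When $t$ is replaced by $\theta t$, the terms with $j\ge j_0$ change by factors between $\theta^{\pm1/j_0}$. The terms with $j<j_0$ are negligible as $t\to\infty$. So $\ell_0$ varies slowly. Also $\int_1^\infty\ell_0(t)t^{-1}dt<\infty$. Thus Hypothesis A holds with $\beta=1$ and $\mu_2<\infty$.

\emph{An upper bound for the first process.} Put $\bQ:=\bQ(\cdot\,;\be_1)$ and $A(t):=\int_0^t\|\bQ(s)\|\,ds$. For $z\le t$, identity \eqref{mass} gives
\[
\int_t^{2t}\bv\bPhi(\bQ(s))\,ds\le v_1\int_z^\infty\bar G_1(s)\,ds+C\int_0^z\|\bQ(s)\|\,\bar G(z-s)\,ds.
\]
Average over $z\in[t/2,t]$ and split the last integral at $s=t/4$. Applying the Cauchy--Schwarz inequality on the left, we obtain
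\begin{equation}\label{A}
(A(2t)-A(t))^2\le C\big(1+A(t)-A(t/4)+\ell_0(t)A(t)\big).
\end{equation}
Let $A_n:=A(2^n)$ and $d_n:=A_{n+1}-A_n$. Since $\sqrt{Cs}\le C+s/4$,
\[
d_n\le\tfrac14(d_{n-1}+d_{n-2})+C+\ell_0(2^n)A_n.
\]
Summation gives $A_{n+1}\le Cn+2\sum_{i\le n}\ell_0(2^i)A_i$. As $\sum_i\ell_0(2^i)<\infty$, Gronwall's lemma yields $A(t)=O(\log t)$. By \eqref{A}, it follows that $A(2t)-A(t)=O(\sqrt{\log t})$. Hence there are $t_j\in[e^{2^j},2e^{2^j}]$ with
\begin{equation}\label{up}
t_j\,\PP_2(Z_1(t_j)>0)\le C\,2^{j/2}.
\end{equation}

\emph{The second process.} Put $s_j:=t_j-\sqrt{t_j}$. By continuity, for every large $j$ there is an interval of length $s_j/j$ on which $G_2$ has barycentre $s_j$. Move the mass $p_j$ of this interval to the point $s_j$. The resulting law $\widetilde G_2$ has the same mean as $G_2$ and an equivalent tail. Moreover, $cj^{-4}\le t_jp_j\le C$.

Let $\widetilde\bQ$, $\widetilde S$ and $\widetilde\bU$ refer to $\widetilde G_2$. Lemma~\ref{bounded} does not need \eqref{C}. Together with monotonicity in $\bx$, it gives $g_2(\widetilde\bQ(z;\be_1))\ge c/z$ for $z\ge z_0$. Put $\bh(z):=cz^{-1}1_{\{z\ge z_0\}}\be_2$. In \eqref{restart} with $T=s_j$, keep only the atom at $s_j$. This gives
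\[
\widetilde\bQ(s_j+z;\be_1)\ge\widetilde S[p_j\bh](z),\qquad z<s_j.
\]
Since $k$ now has a positive limit, both components of $\widetilde\bU*\bh(z)$ are of exact order $\log z$. Formula \eqref{renQ} at $z=\sqrt{t_j}$ therefore yields, for large $j$,
\[
\widetilde\PP_2(Z_1(t_j)>0)\ge cp_j\log t_j-Cp_j^2\sqrt{t_j}\,\log^2t_j\ge\frac{c\,2^jj^{-4}}{t_j}.
\]
Comparison with \eqref{up} proves Theorem~\ref{example}.

\end{document}
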